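\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\AA{{\mathbb A}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\Pbf{{\mathbf P}}
\def\Kbar{{\overline K}}
\def\hhat{{\hat h}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A Gap Principle for Orbits]{A Gap Principle for Orbits in Every Dimension and Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an endomorphism of a variety which admits a canonical height, and let $V$ be a closed subset of dimension $r$. We prove that an orbit of $f$ visits $V$ at most $C(\log\ell)^r$ times in any $\ell$ consecutive steps, apart from visits to the locus in which the points of $V$ of small height accumulate. The constant $C$ does not depend on the orbit, and the characteristic is arbitrary. The exponent $r$ is optimal in every positive characteristic. As an application, we prove a nonlinear analogue of Weyl's equidistribution theorem on Berkovich projective space, valid in any residue characteristic and along very sparse sets of times.
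\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $f$ be an endomorphism of a variety $X$, let $V\subset X$ be closed, and let $x$ be a point of $X$. In characteristic zero, the dynamical Mordell--Lang conjecture predicts that the return set $\{n\geq0\mid f^n(x)\in V\}$ is the union of a finite set and finitely many arithmetic progressions. The conjecture is open already for endomorphisms of projective space, and in positive characteristic it is false.

Return sets control equidistribution on Berkovich spaces. Petsche \cite{Petsche1} showed that finite sets of points equidistribute to the Gauss point as soon as their reductions spend a vanishing proportion of their mass on each proper closed subset. He applied this to the powers of a point in a torus, and asked about positive residue characteristic and about further links between ergodic theory and Mordell--Lang problems. It is now known, in every characteristic, that a return set is a finite union of progressions together with a set of Banach density zero \cite{BGT15,Gignac,Petsche2}. That theorem gives no rate. In particular, it does not prevent an orbit from returning to $V$ at every prime time.

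The main result of this paper is a bound of the correct order of magnitude. Let $K$ be a number field, or the function field of a curve over an algebraically closed field. Let $X\subset\PP^N$ be an irreducible quasi-projective variety over $\Kbar$, and let $h$ be the Weil height. By a \emph{canonical height} for a morphism $f:X\to X$ we mean a function $\hhat:X(\Kbar)\to[0,\infty)$ such that
\begin{equation}\label{CanHt}
\hhat\circ f=d\,\hhat \qquad\text{and}\qquad \hhat\leq c\,(h+1)
\end{equation}
for some real numbers $d>1$ and $c>0$. Every polarized endomorphism has one \cite{CallSilverman}; this includes every endomorphism of $\PP^N$ of degree $d\geq2$. For a polynomial self-map of $\AA^N$ of degree $d\geq 2$, such as a H\'enon map, one can take $\lim d^{-n}h\circ f^n$. Define the \emph{small locus} of a closed subset $V\subset X$ by
\begin{equation*}
V^0=\bigcap_{\epsilon>0}\overline{\{z\in V(\Kbar)\mid \hhat(z)<\epsilon\}},
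\end{equation*}
where the bar denotes Zariski closure.

\begin{thm}\label{Main}
Let $f:X\to X$ be a morphism with a canonical height, and let $V\subset X$ be a closed subset of dimension $r$. There is a constant $C$ such that
\begin{equation*}
|\{n\in I\mid f^n(x)\in V\setminus V^0\}|\leq C(\log\ell)^r
\end{equation*}
for every field $\Omega\supset\Kbar$, every point $x\in X(\Omega)$, and every set $I$ of $\ell\geq2$ consecutive nonnegative integers.
\end{thm}

We deduce this from an analogue of Mumford's gap principle \cite{Mumford}, which says that $r+2$ return times cannot have rapidly decreasing gaps (Theorem~\ref{Gap}). The bound cannot be improved.

\begin{thm}\label{Sharp}
For every prime $p$ and every $r\geq1$, there exist an endomorphism $f$ of $\PP^{r+1}$, a hyperplane $V$, and a point $x$ with Zariski-dense orbit, all defined over $\overline{\FF}_p(t)$, such that $f^n(x)\in V\setminus V^0$ for $\gg(\log\ell)^r$ of the integers $n\leq\ell$.
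\end{thm}

Some exceptional locus is needed in Theorem~\ref{Main}, because a periodic point of $V$ returns with positive density. For a polarized map, Zhang's inequalities \cite{Zhang2} show that an irreducible $V$ satisfies $V^0\neq V$ exactly when its canonical height is positive, and the components of $V^0$ are the subject of the dynamical Bogomolov problem. We do not bound the visits of a general orbit to $V^0$. In $\S$~\ref{LocusSect} we give several situations in which they can be controlled. One of these leads to a statement which does not mention heights.

\begin{thm}\label{Geometric}
Let $k\subset\Omega$ be algebraically closed fields, and let $f$ be an endomorphism of $\PP^N$ of degree at least $2$ defined over $k$. Let $V\subset\PP^N_\Omega$ be closed of dimension $r$, and let $V_k$ be the Zariski closure of $V\cap\PP^N(k)$. There is a constant $C$ such that every orbit in $\PP^N(\Omega)$ visits $V\setminus V_k$ at most $C(\log \ell)^r$ times in any $\ell\geq2$ consecutive steps.
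\end{thm}

Our application to Berkovich space is Theorem~\ref{Weyl}. For a map with good reduction and a point with non-degenerate reduction, it gives equidistribution to the Gauss point along every set of times whose counting function grows faster than $(\log\ell)^{N-1}$.

\medskip

The sections are arranged as follows:
\begin{itemize}
\item $\S$~\ref{BezoutSect} finds points of controlled height on closed sets with equations of controlled size.
\item $\S$~\ref{GapSect} proves the gap principle and Theorem~\ref{Main}, and compares them with earlier work.
\item $\S$~\ref{LocusSect} studies the small locus and proves Theorem~\ref{Geometric}.
\item $\S$~\ref{SharpSect} proves Theorem~\ref{Sharp}.
\item $\S$~\ref{WeylSect} contains the equidistribution theorem.
\end{itemize}

\subsection{}\label{Notation} We refer to \cite{BombieriGubler} for heights. The absolute values of $K$ are normalized so that the product formula holds and $h(a)=\sum_v\log^+|a|_v$ for $a\in K$. For a finite tuple $a$ of elements of $\Kbar$ we write $h(a)=h(1:a)$. The height $h(G)$ of a polynomial $G$ is the height of its tuple of coefficients, and the \emph{size} of $G$ is $\max\{2,\deg G,h(G)\}$.

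We use three elementary inequalities. First, $h(a,b)\leq h(a)+h(b)$ for tuples $a$ and $b$. Second, a root of a nonzero polynomial $R$ in one variable has height at most $h(R)+\log2$. Third, let $\Psi$ be a tuple of integer polynomials in two sets of variables, of degrees at most $D_1$ and $D_2$ in these sets, and suppose that the absolute values of the coefficients of each polynomial sum to at most $L\geq1$. Then
\begin{equation}\label{PolyIneq}
h(\Psi(a,b))\leq D_1h(a)+D_2h(b)+\log L.
\end{equation}

Let $\mu$ be the group of roots of unity in $\Kbar$. It is infinite in every characteristic, so $\mu^s$ is Zariski dense in $\AA^s$. Every tuple in $\mu^s$ has height zero.

\section{Points of Controlled Height}\label{BezoutSect}

\subsection{} The results of this section are weak forms of the arithmetic B\'ezout theorem; see \cite{BGS} for sharp forms over number fields. We include a proof which treats all our fields at once. Like Jelonek's proof of the effective Nullstellensatz \cite{Jelonek}, it starts from an algebraic relation among $N+1$ polynomials in $N$ variables.

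Fix $T\geq2$. We call a quantity \emph{controlled} if it is at most $T^c$ for a constant $c$ depending only on $N$ and $K$.

\begin{lem}\label{Isolated}
Let $z\in\AA^N(\Kbar)$ be an isolated point of the common zero set of a family of polynomials over $\Kbar$, each of size at most $T$. Then $h(z)$ is controlled.
\end{lem}
\begin{proof}
Choose members $G_1,\dots,G_s$ of the family which form a basis of its linear span. Then $s\leq(T+1)^N$.

We first choose linear combinations $P_1,\dots,P_N$ of the $G_i$, with coefficients in $\mu$, such that the zero set of $P_1,\dots,P_i$ has dimension $N-i$ at $z$. Suppose this has been done for some $i<N$. Each component of the zero set through $z$ has positive dimension, so the linear combinations vanishing on it form a proper subspace. Since $\mu^s$ is Zariski dense, we can choose $P_{i+1}$ outside these finitely many subspaces. At the end, $z$ is an isolated common zero of $P_1,\dots,P_N$. These polynomials have degree at most $T$, and controlled height by (\ref{PolyIneq}).

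Fix a coordinate $X_j$, and put $E=((N+1)T')^N+1$ with $T'=\lceil T\rceil$. There are $E^{N+1}$ monomials in $P_1,\dots,P_N,X_j$ with all exponents less than $E$. Each is a polynomial of degree less than $(N+1)ET'$, so they lie in a space of dimension at most $((N+1)ET')^N<E^{N+1}$. Hence there is a nonzero polynomial $Q$, of degree less than $E$ in each variable, with
\begin{equation*}
Q(P_1,\dots,P_N,X_j)=0.
\end{equation*}
The linear system for the coefficients of $Q$ has a controlled number of equations and unknowns, and its matrix has controlled height. By Cramer's rule we may take the nonzero coefficients of $Q$ to be minors of this matrix, up to sign. Then $h(Q)$ is controlled.

Choose $a\in\mu^N$ with $Q(a,Y)\neq0$, and write
\begin{equation*}
Q(a_1S,\dots,a_NS,Y)=S^\nu R(S,Y),\qquad R(0,Y)\neq0.
\end{equation*}
The height of $R(0,Y)$ is controlled. The subset of $\AA^{N+1}$ defined by the $N$ equations $P_i(X)=a_iS$ has a component $\Gamma$ of positive dimension through $(z,0)$. The function $S$ does not vanish identically on $\Gamma$, because $z$ is an isolated zero of $P_1,\dots,P_N$. Therefore $R(S,X_j)$ vanishes on $\Gamma$, and so $R(0,z_j)=0$. It follows that $h(z_j)$ is controlled for each $j$.
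\end{proof}

\begin{prop}\label{Dense}
Let $Z\subset\PP^N$ be the common zero set of a family of forms over $\Kbar$ of size at most $T$. Every irreducible component $W$ of $Z$ contains a Zariski-dense set of $\Kbar$-points of controlled height.
\end{prop}
\begin{proof}
Pass to a standard affine chart which meets $W$, and put $e=\dim W$. After renumbering, the coordinates $X_1,\dots,X_e$ form a transcendence basis of the function field of $W$. They define a dominant map $\pi:W\to\AA^e$. Let $U$ be any nonempty open subset of $W$. After shrinking $U$, we may assume that it meets no other component of $Z$ and that $\pi|_U$ has finite fibers. The set $\pi(U)$ contains a nonempty open set, hence a point $\zeta\in\mu^e$. Any $z\in U$ with $\pi(z)=\zeta$ is an isolated zero of the equations of $Z$ together with $X_1-\zeta_1,\dots,X_e-\zeta_e$. Now apply Lemma~\ref{Isolated}.
\end{proof}

\subsection{} Let $f:X\to X$ be a morphism with a canonical height $\hhat$.

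\begin{prop}\label{Window}
For each closed subset $V\subset X$ there is a constant $c_0>0$ with the following property. Let $a_1,\dots,a_s$ be integers in $[0,A]$, and let $W$ be an irreducible component of $\bigcap_i f^{-a_i}(V)$. Then the points $z\in W(\Kbar)$ with
\begin{equation*}
\hhat(z)\leq\exp(c_0(A+1))
\end{equation*}
are Zariski dense in $W$.
\end{prop}
\begin{proof}
Near each point of $X$, the map $f$ is given by a tuple $\Phi$ of $N+1$ forms of equal degree. Since $X$ is irreducible, for every $w\in X$ the vector $\Phi(w)$ is either zero or represents $f(w)$. Fix finitely many such tuples, at least one of which is nonzero at each point of $X$.

If $Z$ is cut out in $X$ by forms $G$ of positive degree, then $f^{-1}(Z)$ is cut out in $X$ by the forms $G\circ\Phi$. The coefficients of $G\circ\Phi$ are linear in those of $G$, and have degree $\deg G$ in those of $\Phi$. In (\ref{PolyIneq}) we may take $\log L=O(\deg G)$. So the size of $G\circ\Phi$ is at most a constant multiple of the size of $G$.

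Consequently there is a constant $c_1\geq2$ such that $\bigcap_i f^{-a_i}(V)$ is cut out in $X$ by forms of size at most $c_1^{A+1}$. Add to them fixed equations for the closure of $X$, enlarging $c_1$ if necessary. The closure of $W$ is a component of the resulting closed subset of $\PP^N$. The assertion now follows from Proposition~\ref{Dense} and the inequality in (\ref{CanHt}).
\end{proof}

\section{The Gap Principle}\label{GapSect}

\subsection{} Given $C\geq1$, we say that integers $n_0<n_1<\dots<n_s$ form a \emph{$C$-chain of length $s$} if
\begin{equation*}
n_{i+1}-n_i>C\,(n_s-n_{i+1}+1)\qquad\text{for }0\leq i<s.
\end{equation*}
Thus each gap is much larger than all the later gaps together.

\begin{thm}\label{Gap}
In the setting of Theorem~\ref{Main}, there is a constant $C\geq1$ such that, for every field $\Omega\supset\Kbar$ and every $x\in X(\Omega)$, the set $\{n\geq0\mid f^n(x)\in V\setminus V^0\}$ contains no $C$-chain of length $r+1$.
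\end{thm}
\begin{proof}
The closed sets in the definition of $V^0$ decrease with $\epsilon$, so they stabilize. Hence there is an $\epsilon>0$ such that
\begin{equation}\label{Lower}
\hhat(z)\geq\epsilon\qquad\text{for all }z\in(V\setminus V^0)(\Kbar).
\end{equation}
We identify $x$ with its image in the $\Kbar$-scheme $X$. Let $n_0<\dots<n_{r+1}$ be any integers such that $x_i=f^{n_i}(x)$ lies in $V\setminus V^0$ for all $i$. Put $n=n_{r+1}$, and define
\begin{equation*}
Z_i=\bigcap_{j=i}^{r+1}f^{-(n_j-n_i)}(V).
\end{equation*}
Then $x_i\in Z_i\subset V$, and $f^{n_{i+1}-n_i}$ maps $Z_i$ into $Z_{i+1}$.

Let $W_0$ be an irreducible component of $Z_0$ containing $x_0$. Having chosen $W_i$, let $W_{i+1}$ be an irreducible component of $Z_{i+1}$ containing $f^{n_{i+1}-n_i}(W_i)$. Then $x_i\in W_i$ for every $i$, and in particular $W_i\not\subset V^0$.

Let $Y_i$ be the Zariski closure of $f^{n-n_i}(W_i)$. We obtain $r+2$ irreducible closed sets
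\begin{equation*}
Y_0\subset Y_1\subset\dots\subset Y_{r+1}\subset V.
\end{equation*}
Since $\dim V=r$, we must have $Y_i=Y_{i+1}$ for some $i\leq r$. We estimate heights on this variety in two ways.

By Chevalley's theorem, $f^{n-n_i}(W_i\setminus V^0)$ contains a dense open subset $U$ of $Y_i$. By (\ref{CanHt}) and (\ref{Lower}), every $y\in U(\Kbar)$ satisfies
\begin{equation*}
\hhat(y)\geq\epsilon\, d^{\,n-n_i}.
\end{equation*}
On the other hand, Proposition~\ref{Window} applies to $W_{i+1}$ with $A=n-n_{i+1}$. Pushing its points forward by $f^{n-n_{i+1}}$, we find a Zariski-dense set of points $y\in Y_{i+1}(\Kbar)$ with
\begin{equation*}
\hhat(y)\leq d^{\,n-n_{i+1}}\exp(c_0(n-n_{i+1}+1)).
\end{equation*}
One of these points lies in $U$. Comparing the two estimates gives
\begin{equation*}
(n_{i+1}-n_i)\log d\leq c_0(n-n_{i+1}+1)+\log(1/\epsilon).
\end{equation*}
So $n_0,\dots,n_{r+1}$ is not a $C$-chain if $C\geq(c_0+|\log\epsilon|)/\log d$.
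\end{proof}

\noindent
{\em Remark.} The degree of $W_i$ may be exponentially large in $n-n_i$. A lower bound for the height of an arbitrary subvariety of such a degree would be a problem of Lehmer type. The proof avoids this because $W_i$ lies in the fixed set $V$, where (\ref{Lower}) holds for points of every degree.

\subsection{} Theorem~\ref{Main} follows at once from Theorem~\ref{Gap} and the next lemma.

\begin{lem}\label{Count}
Let $S$ be a subset of an interval of $\ell\geq2$ integers. If $S$ contains no $C$-chain of length $r+1$, then $|S|\leq C'(\log\ell)^r$, where $C'$ depends only on $C$ and $r$.
\end{lem}
\begin{proof}
If $r=0$, any two elements of $S$ differ by at most $C$, so $|S|\leq C+1$. Now let $r\geq1$, and assume that $S$ is nonempty. Put $n_0=\min S$ and $\rho=1+1/(2C)$. For $j\geq0$ define
\begin{equation*}
S_j=\{n\in S\mid 2C\rho^j<n-n_0\leq2C\rho^{j+1}\}.
\end{equation*}
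These sets cover all but at most $2C+1$ elements of $S$, and at most $1+\log\ell/\log\rho$ of them are nonempty. If $n_1<\dots<n_{r+1}$ lie in $S_j$, then $n_{r+1}-n_1<\rho^j$, and therefore
\begin{equation*}
C(n_{r+1}-n_1+1)<2C\rho^j<n_1-n_0.
\end{equation*}
A $C$-chain of length $r$ in $S_j$ would thus extend, by adjoining $n_0$, to one of length $r+1$ in $S$. So $S_j$ contains no $C$-chain of length $r$, and the lemma follows by induction.
\end{proof}

\subsection{} We compare these results with earlier work. In characteristic zero, $p$-adic interpolation proves the dynamical Mordell--Lang conjecture for \'etale maps \cite{BGT10}. It also gives gap principles for coordinatewise maps of $(\PP^1)^N$ \cite{BGKT}, and for subvarieties containing only finitely many periodic points \cite{Huang}. Where they apply, those results give much wider gaps than ours for an individual orbit. Theorem~\ref{Sharp} shows that they have no counterpart in positive characteristic.

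A proof of the Bombieri--Lang conjecture over number fields has recently been announced \cite{OpenAI}. It implies that the visits of an orbit are not dense in $V$ when all components of some $f^{-j}(V)$ are of general type. We do not use it, and Theorem~\ref{Main} needs no hypothesis of this kind.

In positive characteristic, the closest result is that of Ghioca, Ostafe, Saleh and Shparlinski \cite{GOSS}. They prove a polylogarithmic bound for self-maps of semiabelian varieties defined over finite fields, using the group structure. For linear recurrences the return sets were determined by Derksen \cite{Derksen}. Height arguments for returns to curves appear in \cite{XieYang,YangZheng}.

Our proof combines two older ideas. Intersecting several preimages of $V$ to lower the dimension is familiar from the density theorems \cite{BGT15,Petsche2}. Converting a height inequality into a spacing condition is Mumford's idea \cite{Mumford}. The step which joins them is the comparison of the two height estimates on $Y_i=Y_{i+1}$.

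\section{The Small Locus}\label{LocusSect}

\subsection{} We first show that $V^0$ is often empty, or can be computed exactly. For endomorphisms of $\PP^N$ we use the Call--Silverman height, which satisfies $\hhat=h+O(1)$.

\begin{lem}\label{Separated}
Let $v$ be a non-archimedean place of $K$. Let $b_1,\dots,b_s\in K^\times$ satisfy $\big|\log|b_i/b_j|_v\big|\geq B$ for all $i\neq j$. Then every nonzero $y\in\Kbar^s$ with $\sum b_iy_i=0$ satisfies $h(y_1:\dots:y_s)\geq B/s^2$.
\end{lem}
\begin{proof}
Let $w$ be an extension of $v$ to $K(y)$. At least two nonzero terms $b_iy_i$ have the same absolute value at $w$. Hence $\log|y_i/y_j|_w\geq B$ for some ordered pair $(i,j)$ with $y_iy_j\neq0$. The weights with which the extensions $w$ enter the height sum to $1$. It follows that $\sum h(y_i/y_j)\geq B$, the sum being over the pairs with $y_iy_j\neq0$. Each term is at most $h(y_1:\dots:y_s)$.
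\end{proof}

\begin{cor}\label{Empty}
Let $f$ be an endomorphism of $\PP^N$ of degree at least $2$, let $\delta\geq1$, and let $v$ be a non-archimedean place of $K$. There is a constant $B$ with the following property. Let $G$ be a form of degree $\delta$ over $K$ in which every monomial occurs, and whose coefficients satisfy the hypothesis of Lemma~\ref{Separated}. Then every orbit of $f$ visits the hypersurface $G=0$ at most $O((\log\ell)^{N-1})$ times in $\ell$ consecutive steps, uniformly in the orbit.
\end{cor}
\begin{proof}
Let $s$ be the number of monomials of degree $\delta$, and apply the lemma to their values at a zero $z$ of $G$. This gives $\delta h(z)\geq B/s^2$. If $B$ is large, then $\hhat(z)\geq1$ for every such $z$. So the small locus is empty, and Theorem~\ref{Main} applies.
\end{proof}

\begin{prop}\label{Constant}
Let $K$ be the function field of a curve over an algebraically closed field $k$. Let $f$ be an endomorphism of $\PP^N$ of degree at least $2$ defined over $k$. Then $V^0=V_k$ for every closed subset $V\subset\PP^N_\Kbar$.
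\end{prop}
\begin{proof}
The map $f$ has good reduction at every place, and $\hhat=h$. Points of $\PP^N(k)$ have height zero, so $V_k\subset V^0$.

For the converse, enlarge $K$ so that $V$ is defined by finitely many forms over $K$, and fix a place $v$. Let $G$ be one of these forms. Since the residue field at $v$ is $k$, the $k$-span of the coefficients of $G$ has a basis $b_1,\dots,b_s$ with pairwise distinct orders at $v$. Write $G=\sum b_iG_i$, with forms $G_i$ over $k$.

Let $V'$ be the common zero set of the $G_i$, as $G$ runs through the equations of $V$. It is defined over $k$, it is contained in $V$, and it contains $V\cap\PP^N(k)$. Hence $V'=V_k$. If $z\in(V\setminus V_k)(\Kbar)$, then for some $G$ the vector $y=(G_i(z))$ is nonzero and satisfies $\sum b_iy_i=0$. Since $h(y_1:\dots:y_s)\leq(\deg G)h(z)$, Lemma~\ref{Separated} bounds $h(z)$ below by a positive constant independent of $z$. Thus $V^0\subset V_k$.
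\end{proof}

\begin{proof}[Proof of Theorem~\ref{Geometric}]
Choose algebraically closed fields $k=k_0\subset k_1\subset\dots\subset k_m\subset\Omega$, each of transcendence degree one over the previous one, such that $V$ is defined over $k_m$. Let $V_i$ be the Zariski closure of $V\cap\PP^N(k_i)$, so that $V_0=V_k$ and $V_m=V$. The field $k_{i+1}$ is the algebraic closure of a function field in one variable over $k_i$. For the corresponding height, Proposition~\ref{Constant} shows that the small locus of $V_{i+1}$ is $V_i$. Theorem~\ref{Main} allows starting points over any extension field, so it bounds the visits to each $V_{i+1}\setminus V_i$. Add these $m$ bounds.
\end{proof}

\subsection{} For a single Zariski-dense orbit we can allow a larger small locus.

\begin{cor}\label{DenseOrbit}
Let $f$ be a polarized endomorphism of a projective variety $X$. Let $x\in X(\Kbar)$ have Zariski-dense orbit and $\hhat(x)>0$. Let $V\subsetneq X$ be closed of dimension $r$. Suppose that each component of $V^0$ either has dimension at most one or lies in a proper preperiodic subvariety of $X$. Then
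\begin{equation*}
|\{n\leq\ell\mid f^n(x)\in V\}|=O((\log\ell)^r).
\end{equation*}
In particular, this holds for every curve $V\subsetneq X$, and for every irreducible surface $V\subsetneq X$ of positive canonical height.
\end{cor}
\begin{proof}
By Theorem~\ref{Main}, it is enough to count the visits to $V^0$. A dense orbit never enters a proper preperiodic subvariety, and it passes through each point at most once. It remains to treat an irreducible curve $\Gamma\subset V$ which is not preperiodic.

Suppose that $f^n(x)$ and $f^{n+a}(x)$ lie on $\Gamma$, with $a\geq1$. Since $f$ is finite and $f^a(\Gamma)\neq\Gamma$, the point $f^n(x)$ is a component of $\Gamma\cap f^{-a}(\Gamma)$. Proposition~\ref{Window} gives $d^n\hhat(x)\leq\exp(c_0(a+1))$. So the return times to $\Gamma$ eventually grow at least geometrically, and $O(\log\ell)$ of them are at most $\ell$.
\end{proof}

\noindent
{\em Remark.} The condition $\hhat(x)>0$ follows from Northcott's theorem when $K$ is a number field or has constant field $\overline{\FF}_p$. The hypothesis on $V^0$ holds for every $V$ if all subvarieties of canonical height zero are preperiodic. That fails for certain maps built from elliptic curves with complex multiplication \cite{GTZ}, and it fails for maps defined over the constant field. We do not know whether the corollary is true with no hypothesis on $V^0$.

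\section{Sharpness in Positive Characteristic}\label{SharpSect}

\subsection{} The following example is an additive version of the standard counterexamples to the Skolem--Mahler--Lech theorem in characteristic $p$; compare \cite{Derksen}. Polarized examples with infinite sparse return sets are already known; see the discussion in \cite{YangZheng}.

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Let $q\geq r+1$ be a power of $p$, and choose distinct elements $c_0,\dots,c_r\in\FF_q$. The polynomial map
\begin{equation*}
f(z_0,\dots,z_r)=(z_0^q+c_0z_0,\dots,z_r^q+c_rz_r)
\end{equation*}
extends to an endomorphism of $\PP^{r+1}$, and its canonical height over $\overline{\FF}_p(t)$ is $h$. Take $x=(t,\dots,t)$. Put $\beta_j=\prod_{i\neq j}(c_j-c_i)^{-1}$, and let $V$ be the closure of the affine hyperplane
\begin{equation*}
\beta_0z_0+\dots+\beta_rz_r=t.
\end{equation*}
The $\beta_j$ are constants, so every affine point of $V$ has height at least $h(t)=1$. Hence $V^0$ lies in the hyperplane at infinity, which the orbit of $x$ avoids.

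Let $\tau$ be the operator $z\mapsto z^q$. It commutes with multiplication by any $c\in\FF_q$, and $(\tau+c)^{q^a}=\tau^{q^a}+c$. Suppose that $n=q^{a_1}+\dots+q^{a_s}$ with $0\leq a_1<\dots<a_s$. Then the $j$-th coordinate of $f^n(x)$ is
\begin{equation}\label{Expansion}
(\tau+c_j)^nt=\prod_{i=1}^s(\tau^{q^{a_i}}+c_j)\,t=\sum_{i=0}^sc_j^i\,y_i,
\end{equation}
where the polynomials $y_i\in\FF_p[t]$ do not depend on $j$, and $y_s=t$. By Lagrange interpolation, $\sum_j\beta_jc_j^i$ equals $0$ for $i<r$ and $1$ for $i=r$. Taking $s=r$ in (\ref{Expansion}) therefore gives $f^n(x)\in V$. There are at least $\binom{\lfloor\log_q\ell\rfloor}{r}$ such integers $n\leq\ell$.

To see that the orbit is dense, take $s=r+1$ instead. By (\ref{Expansion}), the point $f^n(x)$ is the image of $(y_0,\dots,y_r)$ under a fixed invertible affine map. The degree of $y_i$ is $q^{m_i}$, where $m_i=\sum_{j>i}q^{a_j}$. So all the ratios $\deg y_i/\deg y_{i+1}$, for $0\leq i\leq r$, tend to infinity with $a_1$. Given a nonzero polynomial in $r+1$ variables over $\overline{\FF}_p[t]$, its terms evaluated at $(y_0,\dots,y_r)$ have distinct degrees in $t$ once $a_1$ is large. Its value there is then nonzero, and the orbit lies on no hypersurface.
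\end{proof}

\section{Equidistribution Along Sparse Sets of Times}\label{WeylSect}

\subsection{} Let $f$ be an endomorphism of $\PP^N$ over $\Kbar$ of degree at least $2$. We call a point of $\PP^N(\Kbar)$ \emph{non-degenerate} if its orbit meets no proper irreducible subvariety $Y$ with $Y^0=Y$. Every component of a small locus $V^0$ is a subvariety with $Y^0=Y$. So a non-degenerate orbit avoids $V^0$ whenever $V\neq\PP^N$.

For the power map over a number field, the subvarieties with $Y^0=Y$ which meet $\GG_m^N$ are the closures of torsion cosets \cite{Zhang1}. A point of $\GG_m^N$ is then non-degenerate exactly when its coordinates are multiplicatively independent. This is the condition used in \cite{Petsche1}.

\subsection{} Let $F$ be a field which is complete for a nontrivial non-archimedean absolute value, with residue field $\tilde F$ of any characteristic. Let $\gamma$ be the Gauss point of the Berkovich projective space $\Pbf^N_F$. A form $P$ over $F$ is \emph{normalized} if the largest absolute value of its coefficients is $1$. For such a form let $\lambda_P:\Pbf^N_F\to[0,1]$ be the continuous function which on $\PP^N(F)$ is given by
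\begin{equation*}
\lambda_P(z)=|P(z)|/\max_i|z_i|^{\deg P}.
\end{equation*}
We have $\lambda_P(\gamma)=1$. By Petsche's criterion (\cite{Petsche1} $\S$~3), a sequence of finite multisets is $\delta_\gamma$-equidistributed if and only if the average of each $\lambda_P$ over them tends to $1$.

\begin{thm}\label{Weyl}
Let $\varphi$ be an endomorphism of $\PP^N_F$ of degree at least $2$ with good reduction $f$. Let $a\in\PP^N(F)$ have reduction $\tilde a$. Assume one of the following:
\begin{itemize}
\item[(i)] $\tilde F$ is contained in $\Kbar$ for a field $K$ as above, and $\tilde a$ is non-degenerate for $f$;
\item[(ii)] $f$ is defined over a subfield $k\subset\tilde F$, and $\tilde a$ lies on no hypersurface defined over $k$.
\end{itemize}
Then, for each normalized form $P$, we have $\lambda_P(\varphi^n(a))=1$ for all but $O((\log\ell)^{N-1})$ of the integers $n$ in any interval of length $\ell\geq2$. Consequently, if $A$ is a set of positive integers with
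\begin{equation*}
|A\cap[1,\ell]|\,/\,(\log\ell)^{N-1}\longrightarrow\infty,
\end{equation*}
then the multisets $\{\varphi^n(a)\mid n\in A,\ n\leq\ell\}$ are $\delta_\gamma$-equidistributed in $\Pbf^N_F$.
\end{thm}
\begin{proof}
We may assume that $\deg P\geq1$. Let $V$ be the hypersurface defined by the reduction of $P$. The point $\varphi^n(a)$ reduces to $f^n(\tilde a)$, so $\lambda_P(\varphi^n(a))<1$ if and only if $f^n(\tilde a)\in V$.

In case (i) the orbit of $\tilde a$ avoids $V^0$, and the first assertion follows from Theorem~\ref{Main}. In case (ii), since $f$ is surjective and defined over $k$, no iterate of $\tilde a$ lies on a hypersurface over the algebraic closure $\bar k$. So the orbit avoids $V_{\bar k}$, and the first assertion follows from Theorem~\ref{Geometric}.

The average of $\lambda_P$ over the $\ell$-th multiset is therefore
\begin{equation*}
1-O\big((\log\ell)^{N-1}/|A\cap[1,\ell]|\big).
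\end{equation*}
This tends to $1$, and the criterion gives the second assertion.
\end{proof}

\noindent
{\em Remark.} One may take for $A$ the primes, the positive values of a nonconstant integer polynomial with positive leading coefficient, any infinite subset of these with polynomial growth, or the integers $\lfloor\exp(n^c)\rfloor$ with $c>0$ and $c(N-1)<1$. Apart from the values of a linear polynomial and their subsets, these sets have density zero, so the density theorems give no information about them.

\begin{thebibliography}{99}

\bibitem{BGT10} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. 132 (2010), 1655--1675.

\bibitem{BGT15} J. P. Bell, D. Ghioca and T. J. Tucker, \emph{The dynamical Mordell--Lang problem for Noetherian spaces}, Funct. Approx. Comment. Math. 53 (2015), 313--328.

\bibitem{BGKT} R. L. Benedetto, D. Ghioca, P. Kurlberg and T. J. Tucker, \emph{A gap principle for dynamics}, Compos. Math. 146 (2010), 1056--1072.

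\bibitem{BombieriGubler} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.

\bibitem{CallSilverman} G. S. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. 89 (1993), 163--205.

\bibitem{Derksen} H. Derksen, \emph{A Skolem--Mahler--Lech theorem in positive characteristic and finite automata}, Invent. Math. 168 (2007), 175--224.

\bibitem{GOSS} D. Ghioca, A. Ostafe, S. Saleh and I. E. Shparlinski, \emph{A sparsity result for the dynamical Mordell--Lang conjecture in positive characteristic}, arXiv:2012.13711.

\bibitem{GTZ} D. Ghioca, T. J. Tucker and S. Zhang, \emph{Towards a dynamical Manin--Mumford conjecture}, Int. Math. Res. Not. (2011), 5109--5122.

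\bibitem{Gignac} W. Gignac, \emph{Measures and dynamics on Noetherian spaces}, J. Geom. Anal. 24 (2014), 1770--1793.

\bibitem{Huang} K. Huang, \emph{A gap principle for subvarieties with finitely many periodic points}, arXiv:1808.02849.

\bibitem{Jelonek} Z. Jelonek, \emph{On the effective Nullstellensatz}, Invent. Math. 162 (2005), 1--17.

\bibitem{Mumford} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965), 1007--1016.

\bibitem{OpenAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

\bibitem{Petsche1} C. Petsche, \emph{A criterion for weak convergence on Berkovich projective space}, Math. Ann. 348 (2010), 449--465.

\bibitem{Petsche2} C. Petsche, \emph{On the distribution of orbits in affine varieties}, Ergodic Theory Dynam. Systems 35 (2015), 2231--2241.

\bibitem{XieYang} J. Xie and S. Yang, \emph{Height arguments toward the dynamical Mordell--Lang problem in arbitrary characteristic}, preprint, 2025.

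\bibitem{YangZheng} S. Yang and A. Zheng, \emph{Local height arguments toward the dynamical Mordell--Lang conjecture}, arXiv:2605.11676.

\bibitem{Zhang1} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995), 187--221.

\bibitem{Zhang2} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.

\end{thebibliography}

\end{document}
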